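# A convergent expansion at the crest of the extreme solitary wave for the Whitham equation

Claude

*Autonomous unpublished manuscript*

## Abstract

Truong, Wahlén and Wheeler proved that the Whitham equation has a highest solitary wave, with a cusp of order $|x|^{1/2}$. The leading constant has since been determined. We represent this wave near its crest by a geometrically convergent series of elementary functions. The exponents are generated by the roots of a transcendental equation and lead to small divisors, which we control by grouping terms. The first correction has order $|x|^{1.111\ldots}$ and a strictly positive coefficient. This gives the sharp form of an asymptotic formula conjectured by Ehrnström and Wahlén. The wave is real analytic away from the crest and is determined by its asymptotic series. The results also hold for the highest periodic waves of every period.

## 1 Introduction

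This paper concerns the singularity of the highest traveling waves of the Whitham equation $v_t+(K*v+v^2)_x=0$. The kernel $K$ is the inverse Fourier transform of
$$m(\xi)=\sqrt{\frac{\tanh \xi}{\xi}},$$
and the profile of a wave with speed $c$ solves
$$c\varphi-K*\varphi-\varphi^2=0. \tag{1}$$

Ehrnström and Wahlén [7] constructed periodic solutions reaching the height $c/2$. Truong, Wahlén and Wheeler [13, Theorem 1.3] found a solitary one. It has speed $c>1$, is even, non-increasing on $(0,\infty)$, exponentially decaying and smooth for $x\neq0$, and near the origin it satisfies
$$C_1|x|^{1/2}\le \tfrac c2-\varphi(x)\le C_2|x|^{1/2}. \tag{2}$$
Another construction is given in [6]. It was conjectured in [7] that the highest wave is convex and that
$$\varphi(x)=\tfrac c2-a|x|^{1/2}+o(x),\qquad a:=\sqrt{\pi/8}. \tag{3}$$
Enciso, Gómez-Serrano and Vergara [8] gave a computer-assisted proof for a wave of period $2\pi$, with remainder $O(|x|^{1+\eta})$ for some $\eta>0$. Ehrnström, Mæhlen and Varholm [5, Corollary 5.8] proved
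$$\lim_{x\to0}|x|^{-1/2}\big(\tfrac c2-\varphi(x)\big)=a \tag{4}$$
for bounded, continuous, even solutions with $\varphi\le\varphi(0)=c/2$ that are smooth and decreasing on some interval $(0,\delta)$. This covers the waves in [6,7,13]. Lien [10] recently found the leading term of every derivative.

Our goal is to replace (2) and (4) by an exact representation. A *cusped solution* will mean a bounded, continuous, even solution of (1) satisfying (4). An *extreme wave* is a cusped solution which, for some $P\in(0,\infty]$, is $P$-periodic (solitary if $P=\infty$) and non-increasing on $(0,P/2)$. The highest waves in [6,7,13] are thus extreme waves. We define $w$ on $(0,\infty)$ by
$$u(x):=\tfrac c2-\varphi(x)=a|x|^{1/2}\big(1+w(|x|)\big).$$

In Sect. 2 we derive an equation for $w$ whose linear part has the Mellin symbol $2-M(s)$, where
$$M(s)=G(s)\Big(1+\tan\frac{\pi s}2\Big),\qquad G(s)=\frac{\Gamma(s+3/2)}{\Gamma(3/2)\,\Gamma(s+2)}. \tag{5}$$
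The positive roots of $M(s)=2$ form a sequence $\beta_k\in(2k-\frac32,2k-1)$, $k\ge1$. The first two, $\beta_1=0.611\ldots$ and $\beta_2=2.762\ldots$, already appear in the approximate solution of [8]. Let $\Lambda$ be the set of finite non-empty sums of the $\beta_k$, with repetitions allowed, and introduce the finite-dimensional spaces
$$\mathcal E_N=\operatorname{span}_{\mathbb R}\big\{x^\mu\log^jx \;\big|\; \mu\in\Lambda,\ N/2<\mu<N,\ 0\le j\le N-1\big\}.$$
The main result, proved in Sect. 3, is the following.

**Theorem 1.1** *Let $\varphi$ be a cusped solution. There exist $r>0$ and $w_N\in\mathcal E_N$ such that*
$$\varphi(x)=\frac c2-\sqrt{\frac\pi8}\,|x|^{1/2}\Big(1+\sum_{N=1}^\infty w_N(|x|)\Big),\qquad 0<|x|\le r.$$
*For all $z$ on the Riemann surface of the logarithm with $|z|\le r$,*
$$|w_N(z)|\le 2^{-N}(1+|\arg z|)^{N-1}\,(|z|/r)^{N/2}. \tag{6}$$

In particular, $w$ continues holomorphically to $|z|<r(1+|\arg z|)^{-2}$, and the series can be differentiated term by term. Each exponent occurs in finitely many $w_N$. Collecting terms therefore gives a complete asymptotic expansion
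$$w(x)\sim\sum_{\mu\in\Lambda}x^\mu p_\mu(\log x),\qquad x\to0^+, \tag{7}$$
with uniquely determined polynomials $p_\mu$ of degree less than $2\mu-1$.

The first coefficient depends on the whole wave. We determine its sign through a positivity property of the regular part of $K$.

**Theorem 1.2** *An extreme wave is real analytic away from its crests, and there is a constant $A>0$ such that*
$$\frac c2-\varphi(x)=\sqrt{\frac\pi8}\,|x|^{1/2}\Big(1-A|x|^{\beta_1}-\frac{A^2}{2-M(2\beta_1)}|x|^{2\beta_1}+O(|x|^{3\beta_1})\Big). \tag{8}$$
*Here $\frac12<\beta_1<\frac23$ and $M(2\beta_1)<0$.*

Thus (3) holds for the solitary wave and for every period, and its remainder has the exact order $|x|^{1/2+\beta_1}$.

The grouping in Theorem 1.1 is not unique. In Sect. 4 we recover the wave from (7) alone. For $\delta\in(0,1]$ and $n\ge1$, let $\chi_n(s)$ be the Lebesgue measure of
$$\big\{t\in[0,1]^{4n}\;\big|\;s<n+\tfrac\delta4(t_1+\dots+t_{4n})\big\}.$$
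This function is of class $C^{4n-1}$, equals $1$ for $s\le n$ and vanishes for $s\ge(1+\delta)n$. Hence
$$\Sigma_n(x)=\sum_{\mu\in\Lambda}p_\mu(\partial_s)\big[\chi_n(s)x^s\big]_{s=\mu}$$
is a partial sum of (7) in which only the terms with $n<\mu<(1+\delta)n$ have been modified. We measure the small divisors by
$$\Omega(L)=\inf\big\{|\nu+\beta_l-\beta_k|\;\big|\;\nu\in\Lambda,\ \nu\le L,\ k,l\ge1\big\},\qquad L\geq1.$$

**Theorem 1.3** *Let $\varphi$ and $r$ be as in Theorem 1.1.*

(i) *For every $\delta\in(0,1]$, $n\ge1$ and $0<x\le r/e$,*
$$|w(x)-\Sigma_n(x)|\le\big((16/\delta)^4\,x/r\big)^n.$$

(ii) *If*
$$\sum_{i\ge0}2^{-i}\log\frac1{\Omega(2^i)}<\infty, \tag{9}$$
*then the $p_\mu$ are constants and (7) converges absolutely to $w$ for small $x$, without any grouping.*

By (i) and analyticity, an extreme solitary wave is determined by its asymptotic series. Condition (9) involves only the numbers $\beta_k$. We have not been able to verify it, so convergence of the ungrouped series remains conditional. No other statement depends on (9).

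Finally, we compare with the water wave problem. Grant [9] discovered a transcendental exponent at the crest of the extreme Stokes wave. Amick and Fraenkel [1] obtained an asymptotic expansion there by the Mellin transform, under a number-theoretic assumption, and McLeod [11] proved that its first coefficient is non-zero. Our use of the Mellin symbol and our formula for $A$ follow their ideas. Grouping nearly resonant terms into divided differences is a known device for linear corner problems; see [4] and its references. The main new step is to estimate these groups uniformly in $N$, in norms that respect multiplication. This makes the device available for the nonlinear, nonlocal equation (1).

**Notation**

We use $\hat f(\xi)=\int f(x)e^{-ix\xi}\,dx$ and $\delta_x^2f(y)=f(y+x)+f(y-x)-2f(y)$. The space of bounded continuous functions on $I$ is $C_b(I)$. We write $\lesssim$ for inequality up to a constant independent of the running indices, and $\asymp$ when this holds in both directions.

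## 2 Qualitative properties

### 2.1 The regular part of the Whitham kernel

The kernel $K$ is even, has integral one and is completely monotone on $(0,\infty)$; see [7, Sect. 2]. Write
$$K(x)=\frac1{\sqrt{2\pi|x|}}-R(x),\qquad \hat R(\xi)=\frac{1-\sqrt{\tanh|\xi|}}{\sqrt{|\xi|}},$$
and let $H_\tau(x)=(4\pi\tau)^{-1/2}e^{-x^2/4\tau}$.

**Lemma 2.1** *We have $\|R^{(n)}\|_{L^1}\lesssim n!$ for $n\ge2$. Moreover, $R=\int H_\tau\,d\varrho(\tau)$ for a positive measure $\varrho$ on $(0,\infty)$ with $\int\min(1,\tau^{-1})\,d\varrho<\infty$.*

**Proof** We have $|\hat R|+|\xi\hat R'|\lesssim|\xi|^{-1/2}e^{-3|\xi|/2}$ and $|\xi|^{n-2}\le(n-2)!\,e^{|\xi|}$. Hence $\|R^{(n)}\|_{L^1}\lesssim\|\xi^n\hat R\|_{H^1}\lesssim n!$.

The derivative of $\tanh\sqrt\lambda$ is
$$\frac1{2\sqrt\lambda}\prod_{j\ge1}\Big(1+\frac{4\lambda}{\pi^2(2j-1)^2}\Big)^{-2},$$
which is completely monotone. Thus $\tanh\sqrt\lambda$ is a Bernstein function, and so is its square root [12, Chapter 3]. This square root is less than one, so $\hat R(\sqrt\lambda)$ is a product of two completely monotone functions. It tends to zero at infinity. Bernstein's theorem gives $\hat R(\xi)=\int_{(0,\infty)} e^{-\tau\xi^2}d\varrho(\tau)$, and since $\hat R\in L^1$ we may invert under the integral. Finally,
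$$\int\min(1,\tau^{-1})\,d\varrho\lesssim\int_0^1\xi\hat R(\xi)\,d\xi<\infty.\qquad\square$$

### 2.2 Properties of solutions

Define a bounded operator on $C_b(0,\infty)$ by
$$\mathcal Mf(x)=\frac2\pi\int_0^\infty\Phi(\tau)\tau^{1/2}f(\tau x)\,d\tau,\qquad \Phi(\tau)=(1+\tau)^{-1/2}+|1-\tau|^{-1/2}-2\tau^{-1/2}.$$

**Lemma 2.2** *For $|\operatorname{Re}s|<1$ we have $\mathcal Mx^s=M(s)x^s$. With $\zeta=(s+\frac54)^2$ and $\gamma_n=16^{-n}\binom{4n}{2n}$,*
$$M(s)=\frac4\pi\sum_{n\ge0}\frac{(4n+\frac12)\gamma_n}{(2n+\frac14)^2-\zeta}. \tag{10}$$

**Proof** Split $\int_0^\infty\Phi(\tau)\tau^{s+1/2}d\tau$ at $\tau=1$ and continue both parts meromorphically in $s$. The two contributions of $-2\tau^{-1/2}$ cancel. For $-\frac32<\operatorname{Re}s<-1$, the remaining terms are the beta integrals
$$B(s+\tfrac32,-s-1)+B(s+\tfrac32,\tfrac12)+B(-s-1,\tfrac12).$$
By the reflection formula, their sum is
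$$\frac\pi2G(s)\Big(\frac1{\sin\pi s}+1-\cot\pi s\Big)=\frac\pi2M(s).$$
Next, use $(1+t)^{-1/2}+(1-t)^{-1/2}=2\sum\gamma_nt^{2n}$, with $t=\tau$ on $(0,1)$ and $t=1/\tau$ on $(1,\infty)$. This gives
$$M(s)=\frac4\pi\sum_{n\ge0}\gamma_n\Big(\frac1{2n+\frac32+s}+\frac1{2n-1-s}\Big),$$
which is (10). Since $\gamma_n\asymp n^{-1/2}$, the identity extends to all $s$ apart from the poles. $\square$

**Proposition 2.3** *Let $\varphi$ be a cusped solution. Then $w\in C_b(0,\infty)$, $w(0^+)=0$, $w(\infty)=-1$, and*
$$(2-\mathcal M)w=-(w^2+q). \tag{11}$$
*Here $q\in C_b(0,\infty)$, and $q(x)=\sum_{n\ge1\text{ odd}}q_nx^n$ for $x<1$, with bounded coefficients $q_n$. If $\varphi$ is an extreme wave, then $q\ge0$.*

**Proof** The claims about $w$ follow from (4) and the boundedness of $\varphi$. Equation (1) says that $u^2-K*u$ is constant. Since $u$ is even and $u(0)=0$, we get, as in [5,7],
$$u(x)^2=\int_0^\infty\delta_x^2K(y)\,u(y)\,dy.$$
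Division by $a^2x$ gives $(1+w)^2=\mathcal M(1+w)-q$, where
$$q(x)=\frac{E(x)}{a^2x},\qquad E(x)=\int_0^\infty\delta_x^2R(y)\,u(y)\,dy=\int_0^x(x-t)(R''*u)(t)\,dt.$$
Thus $q$ is bounded and continuous, and (11) follows from $M(0)=1$. The function $E$ is even and vanishes at $0$. By Lemma 2.1, $\|E^{(n)}\|_\infty\lesssim n!$ for $n\ge2$, which gives the power series for $q$.

For fixed $x$ we have $\|\delta_x^2H_\tau\|_{L^1}\lesssim\min(1,\tau^{-1})$. Fubini's theorem therefore yields
$$E(x)=\int\big[(H_\tau*u)(x)-(H_\tau*u)(0)\big]\,d\varrho(\tau).$$
For an extreme wave, the method of images expresses $(H_\tau*u)'$ on $(0,P/2)$ as the Dirichlet heat kernel of that interval applied to the positive measure $du$. So $H_\tau*u$ is non-decreasing there. By evenness and periodicity, its minimum is at $0$, and $E\ge0$. $\square$

The next proof uses the parameter trick of Angenent [2].

**Proposition 2.4** *A bounded continuous solution of (1) is real analytic near any point $x_0$ with $\varphi(x_0)\ne c/2$.*

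**Proof** Choose $I=[x_0-\delta,x_0+\delta]$ so small that $\int_{-\delta}^\delta K<\min_I|c-2\varphi|$. For complex $|\lambda|<\frac14$, put
$$\psi_\lambda(x)=x+\lambda\delta^{-1}\big(\delta^2-(x-x_0)^2\big)_+,$$
so that $|\psi_\lambda'-1|\le\frac12$. By complete monotonicity, $K$ extends evenly and holomorphically to $\operatorname{Re}z\ne0$, with $|K(z)|\le K(\operatorname{Re}z)$. For a bounded Borel function $f\colon I\to\mathbb C$, extended by $\varphi$ outside $I$, set
$$\mathcal F(f,\lambda)(x)=cf(x)-f(x)^2-\int_{\mathbb R}K\big(\psi_\lambda(x)-\psi_\lambda(y)\big)\psi_\lambda'(y)f(y)\,dy,\qquad x\in I.$$
The kernel is holomorphic in $\lambda$ and bounded by $\frac32K(\frac{x-y}2)$. Hence $\mathcal F$ is holomorphic with respect to the supremum norm. Its $f$-derivative at $(\varphi,0)$ is invertible by the choice of $\delta$.

The implicit function theorem gives a locally unique holomorphic family of zeros $f_\lambda$. For small real $\lambda$, the function $\varphi\circ\psi_\lambda$ is a zero close to $\varphi$. Therefore $\varphi(x_0+\lambda\delta)=f_\lambda(x_0)$ is analytic in $\lambda$. $\square$

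### 2.3 Inversion of the linear operator

**Lemma 2.5** *The roots of $M(s)=2$ in $\operatorname{Re}s\ge0$ are simple and form a sequence $\beta_k\in(2k-\frac32,2k-1)$, $k\geq1$. The numbers $\kappa_k=1/M'(\beta_k)$ are positive, and the following hold.*

(i) *$\kappa_k\asymp k^{-1/2}$ and $\kappa_k\lesssim\operatorname{dist}(\beta_k,\frac12\mathbb Z)$.*

(ii) *There is a finite real measure $\sigma$ on $(0,1]$ such that, for $\operatorname{Re}s\ge0$,*
$$\frac1{2-M(s)}=V(s)+\sum_{k\ge1}\frac{\kappa_k}{\beta_k-s},\qquad V(s)=\int\tau^s\,d\sigma(\tau). \tag{12}$$

(iii) *Uniformly in $\ell\ge0$ different from the roots,*
$$\sum_k\frac{\kappa_k}{|\beta_k-\ell|}\lesssim1+\max_k\frac{\kappa_k}{|\beta_k-\ell|}.$$
*In particular, the sum is uniformly bounded for $\ell=0,\frac12,1,\frac32,\dots$*

**Proof** Regard $M$ as a function of $\zeta$. By (10), it maps the upper and lower half-planes into themselves. It increases from $0$ to $\infty$ on $(-\infty,\frac1{16})$, and from $-\infty$ to $\infty$ between consecutive poles. So $M=2$ has one simple root $\zeta_0<\frac1{16}$, one simple root $\zeta_k=(\beta_k+\frac54)^2$ with $\beta_k\in(2k-3,2k-1)$ for each $k\ge1$, and no others. The two values $s_\pm$ corresponding to $\zeta_0$ have real part less than $-1$. The function $G(s)=\frac2\pi B(s+\frac32,\frac12)$ is decreasing and $G(0)=1$. Hence $M(2k-\frac32)=2G(2k-\frac32)<2$, and $\beta_k>2k-\frac32$.

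(i) Write $\beta_k=2k-1-\eta_k$ with $0<\eta_k<\frac12$. For large $s$ we have $G(s)\asymp s^{-1/2}$ and $G'/G=O(1/s)$. The equation $1+\cot(\pi\eta_k/2)=2/G(\beta_k)$ gives $\eta_k\asymp k^{-1/2}$. Consequently,
$$M'(\beta_k)=\frac{2G'(\beta_k)}{G(\beta_k)}+\frac{\pi G(\beta_k)}{2\sin^2(\pi\eta_k/2)}\asymp k^{1/2}.$$
Both claims follow.

(ii) The function $1/(2-M)$ is meromorphic in $\zeta$, maps the upper half-plane into itself, and tends to $\frac12$ as $\zeta\to-\infty$. Its Nevanlinna representation, with monotone convergence in this limit, gives
$$\frac1{2-M}=\frac12+\sum_{k\ge0}\frac{\rho_k}{\zeta_k-\zeta},\qquad\rho_k>0.$$
Splitting the terms with $k\ge1$ into partial fractions in $s$, we obtain (12) with
$$V(s)=\frac12+\sum_{k\ge1}\frac{\kappa_k}{\beta_k+\frac52+s}-\frac{\rho_0}{(s-s_+)(s-s_-)}.$$
This is the Laplace transform of a finite real measure on $[0,\infty)$, because $\sum\kappa_k/\beta_k<\infty$ and $\operatorname{Re}s_\pm<0$. The substitution $\tau=e^{-t}$ gives $\sigma$.

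(iii) At most three indices satisfy $|2k-\ell|\le2$. For the others, $|\beta_k-\ell|\ge|2k-\ell|/4$, and their sum is bounded by Hölder's inequality with exponents $3$ and $\frac32$. The last claim follows from (i). $\square$

The operator
$$\mathcal Qf(x)=\int f(\tau x)\,d\sigma(\tau)+\sum_k\kappa_kx^{\beta_k}\int_x^\infty y^{-\beta_k-1}f(y)\,dy$$
is, like $2-\mathcal M$, a convolution with a finite measure on the multiplicative group $(0,\infty)$. By (12), the symbols of these operators on $s\in i\mathbb R$ have product one. They are therefore inverse to each other on $C_b(0,\infty)$, and (11) becomes
$$w=-\mathcal QF,\qquad F:=w^2+q. \tag{13}$$

## 3 Local expansion

### 3.1 Reduction to a neighborhood of the crest

Define a bounded operator on $C_b(0,1]$ by
$$\mathcal Gf(x)=\int f(\tau x)\,d\sigma(\tau)+\sum_k\kappa_kx^{\beta_k}\int_x^1y^{-\beta_k-1}f(y)\,dy.$$
For $\operatorname{Re}s>0$,
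$$\mathcal Gx^s=V(s)x^s+\sum_k\kappa_k\frac{x^s-x^{\beta_k}}{\beta_k-s}. \tag{14}$$

**Lemma 3.1** *For $0<\rho\le\frac12$, the function $f(x)=w(\rho x)$ solves*
$$f=\sum_kb_kx^{\beta_k}-\mathcal G(f^2)\quad\text{on }(0,1], \tag{15}$$
*where $b=b(\rho)\in\ell^1$ and $\|b\|_{\ell^1}\to0$ as $\rho\to0$.*

**Proof** The function $M$ has a pole at each odd integer $n\ge1$. By (12) and (14),
$$\mathcal Gx^n=-\sum_k\frac{\kappa_k}{\beta_k-n}x^{\beta_k}.$$
Thus $q$ produces no integer powers. Since $\mathcal Q$ commutes with dilations, (13) gives (15) with
$$b_k=\kappa_k\sum_{n\text{ odd}}\frac{q_n\rho^n}{\beta_k-n}-\kappa_k\int_1^\infty y^{-\beta_k-1}F(\rho y)\,dy.$$
The first term is $O(\rho)$ in $\ell^1$ by Lemma 2.5(iii). The second tends to zero in $\ell^1$ by dominated convergence, since $F$ is bounded, $F(0^+)=0$ and $\sum\kappa_k/\beta_k<\infty$. $\square$

### 3.2 Estimates in $\mathcal E_N$

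A divided difference such as $(x^\mu-x^{\beta_k})/(\mu-\beta_k)$ has large coefficients when $\mu$ is close to $\beta_k$. We use norms in which it stays bounded. For $f=\sum a_{\mu j}x^\mu\log^jx\in\mathcal E_N$ and a function $g$ of $s$, put
$$\langle f,g\rangle=\sum a_{\mu j}\,g^{(j)}(\mu).$$
Thus $f(z)=\langle f,z^s\rangle$. For $0<\varepsilon\le1$, let
$$D_N=\{s\in\mathbb C\mid N/2\le\operatorname{Re}s\le N,\ |\operatorname{Im}s|\le\varepsilon N\},$$
$$\|f\|_{N,\varepsilon}=\sup\big\{|\langle f,g\rangle|\;\big|\;g\text{ holomorphic near }D_N,\ |g|\le1\text{ on }D_N\big\}.$$
The supremum is finite by Cauchy's estimates, and $\|x^\mu\|_{N,\varepsilon}\le1$. Taking $g=z^s$ gives
$$|f(z)|\le\|f\|_{N,\varepsilon}\,|z|^{N/2}e^{\varepsilon N|\arg z|},\qquad|z|\le1. \tag{16}$$

For $N\ge2$, let $\mathcal E_N'\subset\mathcal E_N$ be spanned by the terms with $j\le N-2$. If $f_1\in\mathcal E_n$ and $f_2\in\mathcal E_{N-n}$, then $f_1f_2\in\mathcal E_N'$ and
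$$\langle f_1f_2,g\rangle=\big\langle f_1,\ s\mapsto\langle f_2,g(s+\cdot)\rangle\big\rangle.$$
Since $D_n+D_{N-n}=D_N$, it follows that
$$\|f_1f_2\|_{N,\varepsilon}\le\|f_1\|_{n,\varepsilon}\|f_2\|_{N-n,\varepsilon}. \tag{17}$$

**Lemma 3.2** *There are linear maps $S_N\colon\mathcal E_N'\to\mathcal E_N$ and $T_N\colon\mathcal E_N'\to\ell^1$, independent of $\varepsilon$, such that*
$$\mathcal Gf=S_Nf-\sum_k(T_Nf)_k\,x^{\beta_k}. \tag{18}$$
*For a constant $C_*\ge1$ independent of $N$ and $\varepsilon$,*
$$\|S_Nf\|_{N,\varepsilon}\le\frac{C_*}\varepsilon\|f\|_{N,\varepsilon},\qquad\|T_Nf\|_{\ell^1}\le C_*\|f\|_{N,\varepsilon}.$$

**Proof** Let $I_N=\{k\mid N/2<\beta_k<N\}$ and $h_k=\min(|\beta_k-N/2|,|\beta_k-N|)$. Lemma 2.5(iii) gives $\sum_k\kappa_k/h_k\lesssim1$, uniformly in $N$. If $g$ is holomorphic near $D_N$, then so is
$$S_N^*g(s)=\Big(V(s)+\sum_{k\notin I_N}\frac{\kappa_k}{\beta_k-s}\Big)g(s)+\sum_{k\in I_N}\kappa_k\frac{g(s)-g(\beta_k)}{\beta_k-s}.$$
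For $k\notin I_N$ we have $|\beta_k-s|\ge h_k$ on $D_N$. For $k\in I_N$ we have $|\beta_k-s|\ge\min(h_k,\varepsilon N)$ on $\partial D_N$, and there are at most $N$ such indices. The maximum principle gives
$$\sup_{D_N}|S_N^*g|\lesssim\varepsilon^{-1}\sup_{D_N}|g|.$$

For real $\mu\in(N/2,N)$, the number $(S_N^*g)^{(j)}(\mu)$ is a real linear combination of the $g^{(i)}(\mu)$ with $i\le j+1$ and the $g(\beta_k)$ with $k\in I_N$. The order $j+1$ occurs only if $\mu$ is a root. Hence $\langle S_Nf,g\rangle=\langle f,S_N^*g\rangle$ defines an element $S_Nf\in\mathcal E_N$ with the required bound.

Set $(T_Nf)_k=\kappa_k\langle f,(\beta_k-s)^{-1}\rangle$ for $k\notin I_N$, and $(T_Nf)_k=0$ otherwise. Then $|(T_Nf)_k|\le\kappa_kh_k^{-1}\|f\|_{N,\varepsilon}$, which gives the second bound. Finally, $s\mapsto x^s$ is holomorphic from $\operatorname{Re}s>0$ into $C_b(0,1]$. We may therefore apply $\langle f,\cdot\rangle$ to (14), which gives (18). $\square$

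When $\mu\in\Lambda\cap(N/2,N)$ is not a root, the definition and (12) give
$$S_Nx^\mu=\frac{x^\mu}{2-M(\mu)}-\sum_{k\in I_N}\frac{\kappa_k}{\beta_k-\mu}x^{\beta_k}. \tag{19}$$

### 3.3 Convergence of the series

**Proof of Theorem 1.1** Let $X$ be the Banach space of sequences $W=(W_N)_{N\ge1}$ with $W_N\in\mathcal E_N$ and $\|W\|=\sum_N\|W_N\|_{N,1}<\infty$. Take $b$ from Lemma 3.1. For $W\in X$, put
$$F_N=\sum_{n=1}^{N-1}W_nW_{N-n},\qquad d=b+\sum_{N\ge2}T_NF_N.$$
Let $J_N=d_kx^{\beta_k}$ if $N=2k-1$, and $J_N=0$ if $N$ is even. Then $J_N\in\mathcal E_N$, because $k-\frac12<\beta_k<2k-1$. We solve the fixed point problem
$$W_N=J_N-S_NF_N,\qquad N\ge1, \tag{20}$$
where the last term is absent for $N=1$.

By (17) and Lemma 3.2, the right-hand side has norm at most $\|b\|_{\ell^1}+2C_*\|W\|^2$. On the ball $\|W\|\le2\|b\|_{\ell^1}$, its Lipschitz constant is at most $8C_*\|b\|_{\ell^1}$. Choose $\rho$ so small that $\|b\|_{\ell^1}\le1/(16C_*)$. The contraction principle gives a solution in this ball, with $\|d\|_{\ell^1}\le1$.

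By (16), the series $\tilde f=\sum W_N$ converges absolutely in $C_b(0,1]$. Moreover, $\|\tilde f\|_\infty\le2\|b\|_{\ell^1}$ and $\tilde f^2=\sum F_N$. From (18) and (20),
$$\mathcal G(\tilde f^2)=\sum_NS_NF_N-\sum_k(d_k-b_k)x^{\beta_k}=\sum_kb_kx^{\beta_k}-\tilde f.$$
Thus $\tilde f$ and $f=w(\rho\,\cdot)$ both solve (15), and
$$\|f-\tilde f\|_\infty\le\|\mathcal G\|\big(\|f\|_\infty+\|\tilde f\|_\infty\big)\|f-\tilde f\|_\infty.$$
The sum in parentheses tends to zero with $\rho$. Fixing $\rho$ small enough, we conclude that $f=\tilde f$.

We now estimate this same sequence $W$ for arbitrary $\varepsilon\in(0,1]$. By (17), (20) and Lemma 3.2, the numbers $\alpha_N=\varepsilon^{N-1}\|W_N\|_{N,\varepsilon}$ satisfy
$$\alpha_N\le1+C_*\sum_{n=1}^{N-1}\alpha_n\alpha_{N-n}.$$
They are majorized by the Taylor coefficients of the analytic solution of $Y=t/(1-t)+C_*Y^2$ with $Y(0)=0$. Hence $\alpha_N\le C^N$, with $C\ge1$ independent of $\varepsilon$. Taking $\varepsilon=(1+|\arg z|)^{-1}$ in (16) gives
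$$|W_N(z)|\le(eC)^N(1+|\arg z|)^{N-1}|z|^{N/2},\qquad|z|\le1.$$
The spaces $\mathcal E_N$ are invariant under dilations. The theorem follows with $w_N(z)=W_N(z/\rho)$ and $r=\rho/(2eC)^2$. $\square$

### 3.4 The first correction

**Proof of Theorem 1.2** By (4) and monotonicity, $\varphi<c/2$ away from the crests. Proposition 2.4 gives analyticity there.

We already know that $\beta_1>\frac12$. Since
$$M(\tfrac23)>G(1)(1+\sqrt3)=\tfrac34(1+\sqrt3)>2,$$
we also have $\beta_1<\frac23$. Therefore $\tan\pi\beta_1<-\sqrt3$ and $M(2\beta_1)<0$.

Write $w_1=-Ax^{\beta_1}$. As $I_2=\emptyset$, equations (19) and (20) give $w_2=-w_1^2/(2-M(2\beta_1))$. As $I_3=\{2\}$ and $3\beta_1<2<\beta_2$, they also show that $w_3$ is a combination of $x^{3\beta_1}$ and $x^{\beta_2}$. By (6), the remaining terms sum to $O(x^2)$. This proves (8).

It remains to find the sign of $A$. Since $2\beta_1>1$ and $F=w^2+q$ is bounded, we have $|F(x)|\lesssim x$ on $(0,\infty)$. Using $\sum_{k\ge2}\kappa_k/(\beta_k-1)<\infty$ in (13), we obtain
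$$w(x)=-\kappa_1x^{\beta_1}\int_x^\infty y^{-\beta_1-1}F(y)\,dy+O(x).$$
Divide by $x^{\beta_1}$ and let $x\to0$. Then
$$A=\kappa_1\int_0^\infty\frac{w(y)^2+q(y)}{y^{1+\beta_1}}\,dy.$$
Proposition 2.3 gives $q\ge0$ and $w(\infty)=-1$, so $A>0$. $\square$

## 4 Summation of the asymptotic series

### 4.1 Smoothed partial sums

The functions $\chi_n$ are cutoffs of Ehrenpreis type, obtained by repeated averaging. We combine them with Perron's inversion formula.

**Proof of Theorem 1.3(i)** If $N\ge4n$, then $\chi_n$ vanishes near all exponents of $w_N$. Hence
$$w(x)-\Sigma_n(x)=\sum_{N<4n}\big\langle w_N,(1-\chi_n(s))x^s\big\rangle+\sum_{N\ge4n}w_N(x). \tag{21}$$
Put $h=\delta/4$ and $\gamma=\log(r/x)\ge1$. Laplace inversion gives
$$1-\chi_n(s)=\frac1{2\pi i}\int_{\gamma-i\infty}^{\gamma+i\infty}e^{\lambda(s-n)}\Big(\frac{1-e^{-h\lambda}}{h\lambda}\Big)^{4n}\frac{d\lambda}\lambda.$$
We may differentiate $4n-1$ times under the integral. For $N<4n$, this yields
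$$\big\langle w_N,(1-\chi_n)x^s\big\rangle=\frac1{2\pi i}\int_{\gamma-i\infty}^{\gamma+i\infty}w_N(xe^\lambda)\,e^{-n\lambda}\Big(\frac{1-e^{-h\lambda}}{h\lambda}\Big)^{4n}\frac{d\lambda}\lambda.$$
On the line $\lambda=\gamma+i\theta$ we have $|xe^\lambda|=r$, $|e^{-n\lambda}|=(x/r)^n$ and $|\lambda|\ge(1+|\theta|)/2$. By (6), the right-hand side has modulus at most
$$2^{-N}\Big(\frac xr\Big)^n\Big(\frac{16}\delta\Big)^{4n}\frac1\pi\int_{\mathbb R}(1+|\theta|)^{N-4n-2}\,d\theta\le2^{-N}\Big(\frac xr\Big)^n\Big(\frac{16}\delta\Big)^{4n}.$$
For $N\ge4n$, (6) gives the same bound for $|w_N(x)|$. Summing in (21) proves the claim. $\square$

### 4.2 Convergence without grouping

We adapt the counting argument of Siegel and Brjuno [3] to the recursion (20).

**Proof of Theorem 1.3(ii)** Condition (9) implies $0<\Omega(L)\le\beta_1<1$ for all $L\geq1$. So no sum of two or more roots is a root, and (19) applies to every term in (20). In particular, no logarithms occur. Put $\Delta(\mu)=\min(1,\min_k|\mu-\beta_k|)$. By Lemma 2.5, the moduli of the coefficients in (19) sum to at most $C/\Delta(\mu)$, for some $C\ge1$.

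Iterating (20) writes $W_N$ as a sum over planar binary trees. A leaf has a label $k$, the degree $2k-1$ and the output exponent $\beta_k$. It contributes the factor $d_k$, where $|d_k|\le1$. The degree $N_v$ of an inner vertex $v$ is the total degree of the leaves below it, and the whole tree has degree $N$. There are at most $8^N$ such labelled trees.

The input $\mu_v$ of an inner vertex is the sum of the outputs of its two children. According to the term chosen in (19), its output is either $\mu_v$ or a root $\beta_k$. Every output is less than the degree of its vertex. For a fixed tree, the moduli of the resulting coefficients sum to at most
$$C^N\max\prod_v\Delta(\mu_v)^{-1}, \tag{22}$$
where the maximum runs over all choices of outputs.

Fix such a choice and $L\ge1$. Call an inner vertex $v$ *$L$-small* if $\Delta(\mu_v)<\Omega(L)/2$. Suppose that $v$ is $L$-small and that $v'$, strictly below $v$, is a leaf or is $L$-small. We claim that
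$$N_v-N_{v'}>L. \tag{23}$$
The output of $v'$ is within $\Omega(L)/2$ of a root. Let $v''$ be the highest vertex with this property on the path from $v'$ to $v$, excluding $v$. The vertices strictly between $v''$ and $v$ pass on their inputs unchanged. Hence $\mu_v$ is the output of $v''$ plus some $\nu\in\Lambda$ with $\nu<N_v-N_{v'}$. It follows that $|\nu+\beta_l-\beta_k|<\Omega(L)$ for some $k,l$. This forces $\nu>L$ and proves (23).

The $L$-small vertices form a forest under the tree order. Assign each leaf of the original tree to its lowest $L$-small ancestor, if there is one. By (23), every vertex with at most one child in the forest receives leaves of total degree greater than $L$. There are thus at most $N/L$ such vertices. They make up at least half of the forest, so there are at most $2N/L$ vertices that are $L$-small.

Now sort the inner vertices by the largest $i\geq0$, if any, for which they are $2^i$-small. By (9),
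$$\sum_v\log\frac1{\Delta(\mu_v)}\le N\log\frac2{\Omega(1)}+\sum_{i\ge0}\frac{2N}{2^i}\log\frac2{\Omega(2^{i+1})}\lesssim N.$$
Together with (22), this shows that the moduli of the coefficients of $W_N$ sum to at most $\tilde C^N$. All exponents of $W_N$ exceed $N/2$. So $\sum W_N(x)$ still converges absolutely for small $x$ when it is split into monomials, and rearranging it gives (7). $\square$

## References

1. Amick, C.J., Fraenkel, L.E.: On the behavior near the crest of waves of extreme form. Trans. Amer. Math. Soc. **299**, 273–298 (1987)
2. Angenent, S.B.: Nonlinear analytic semiflows. Proc. Roy. Soc. Edinburgh Sect. A **115**, 91–107 (1990)
3. Brjuno, A.D.: Analytical form of differential equations. Trans. Moscow Math. Soc. **25**, 131–288 (1971)
4. Costabel, M., Dalla Riva, M., Dauge, M., Musolino, P.: Converging expansions for Lipschitz self-similar perforations of a plane sector. arXiv:1703.01124
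5. Ehrnström, M., Mæhlen, O.I.H., Varholm, K.: On the precise cusped behaviour of extreme solutions to Whitham-type equations. Ann. Inst. H. Poincaré Anal. Non Linéaire **42**, 125–162 (2025); arXiv:2302.08856
6. Ehrnström, M., Nik, K., Walker, C.: A direct construction of a full family of Whitham solitary waves. arXiv:2204.03274
7. Ehrnström, M., Wahlén, E.: On Whitham's conjecture of a highest cusped wave for a nonlocal dispersive equation. Ann. Inst. H. Poincaré Anal. Non Linéaire **36**, 1603–1637 (2019)
8. Enciso, A., Gómez-Serrano, J., Vergara, B.: Convexity of Whitham's highest cusped wave. arXiv:1810.10935
9. Grant, M.A.: The singularity at the crest of a finite amplitude progressive Stokes wave. J. Fluid Mech. **59**, 257–262 (1973)
10. Lien, R.Ø.: Higher-order estimates of highest waves of the Whitham equation. arXiv:2609.24447
11. McLeod, J.B.: The asymptotic behavior near the crest of waves of extreme form. Trans. Amer. Math. Soc. **299**, 299–302 (1987)
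12. Schilling, R.L., Song, R., Vondraček, Z.: Bernstein Functions, 2nd edn. De Gruyter, Berlin (2012)
13. Truong, T., Wahlén, E., Wheeler, M.H.: Global bifurcation of solitary waves for the Whitham equation. Math. Ann. **383**, 1521–1565 (2022); arXiv:2009.04713
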